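# A short proof that generic smooth functions are o-minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoriev showed that the real field, expanded by generic smooth functions and their derivatives restricted to the unit cube, is model complete and o-minimal. We give a short proof, for countably many functions of any numbers of variables. It uses only calculus, Sard's theorem and three textbook facts about semialgebraic sets. The same proof works over any o-minimal expansion of the real field in a countable language.

## 1. Introduction

For $g\in C^\infty(\mathbb R^n)$, let $\widehat g$ equal $g$ on $[-1,1]^n$ and $0$ elsewhere. Give $C^\infty(\mathbb R^n)$ either the compact-open $C^\infty$ topology or the Whitney $C^\infty$ topology.

**Theorem 1** (Grigoriev [Gr, Theorems A and B]). *Let $n_1,n_2,\dots$ be a finite or infinite sequence of positive integers. For all $f=(f_i)$ in a residual subset of $\prod_i C^\infty(\mathbb R^{n_i})$, the theory of*
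$$\mathbb R_f=\big(\mathbb R;\,0,1,+,-,\cdot,<,(\widehat{D^\alpha f_i})_{i,\alpha}\big)$$
*is model complete and o-minimal.*

### Previous proofs

I know of two approaches.

- Grigoriev [Gr] uses the transversality theorem for divided differences of Grigoriev and Yakovenko [GY] to construct special Whitney stratifications. He then obtains a cylindrical decomposition from Thom's first isotopy lemma. Several lemmas, and the case of countably many functions, are only sketched.
- Le Gal [LG] proves o-minimality for a generic function of one variable. He shows that a generic transcendence condition on Taylor series makes certain algebras of germs quasianalytic. O-minimality then follows by the method of Rolin, Speissegger and Wilkie [RSW], which rests on resolution of singularities.

The theorem has recently been used in work on the Hilbert–Arnold problem [Gu].

### What is new

The proof below needs no Whitney conditions, isotopy lemma, divided differences, quasianalyticity or resolution of singularities. There are two reasons.

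1. The only thing we need to know about limits is that the frontier of a set defined by jets of $f$ *lies in* such a set of smaller dimension. We deduce this directly from the corresponding fact for semialgebraic sets (Lemma 3). Transversality is needed only at distinct points.
2. No separate finiteness theorem for connected components is needed. One induction, using only finite coverings, gives both finiteness and complements (Proposition 7).

The proof also gives an extension to other o-minimal base structures (Theorem 2), which I have not found in the literature.

Several ideas are borrowed. Transversality to all parameter-free semialgebraic manifolds, and strata on which coordinate projections have constant rank, come from [Gr]. Interpolation at colliding points is the idea of [GY]. Lemma 1 is a weak form of Kergin interpolation [K], and Lemma 2 is the usual Thom–Mather multijet argument. Cutting fibres and counting their points follows Gabrielov [Ga] and Wilkie [W]. Everything we need from these sources is proved here.

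### Conventions and standard facts

*Semialgebraic* means definable **without parameters** in the ordered field $\mathbb R$. Thus there are only countably many semialgebraic sets. *Manifolds* are smooth, embedded and of pure dimension. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=-\infty$. The *frontier* of $A$ is $\operatorname{fr}A=\overline A\setminus A$, and $\partial A$ is its topological boundary. The projection onto the first $j$ coordinates is $\pi_j$.

We use the following facts [BCR, §§2.8, 2.9, 5.2].

- **(S1)** Semialgebraic sets are definable without quantifiers.
- **(S2)** Every semialgebraic set is a finite union of semialgebraic manifolds.
- **(S3)** If $A\neq\emptyset$ is semialgebraic, then $\dim\operatorname{fr}A<\dim A$.

No parameters are needed in (S2), because the decomposition can be made over the real algebraic numbers.

We also use parametric transversality. If $\Phi:O\times \mathbb R^b\to E$ is a smooth submersion and $A\subset E$ is a manifold, then $\Phi(\cdot,v)$ is transverse to $A$ for almost every $v$. This is Sard's theorem for the projection $\Phi^{-1}(A)\to\mathbb R^b$; see [H, Ch. 3].

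A formula involves only finitely many $f_i$, and a residual subset of a finite subproduct has residual preimage in the whole product. So it suffices to prove Theorem 1 for a finite tuple $f=(f_1,\dots,f_\ell)$.

## 2. Interpolation and genericity

Let $T^m_ag$ be the Taylor polynomial of order $m$ of $g$ at $a$.

**Lemma 1.** *Let $q\ge r(m+1)$.*

*(a) Let $g\in C^\infty(\mathbb R^n)$, and let $b_1^\nu,\dots,b_r^\nu$ all tend to $b$ as $\nu\to\infty$. There are polynomials $P^\nu\to T^q_bg$ of degree at most $q$ such that $T^m_{b_j^\nu}P^\nu=T^m_{b_j^\nu}g$ for all $j$ and $\nu$.*

*(b) The Taylor polynomials of order $m$ of a polynomial of degree at most $q$ can be prescribed arbitrarily at $r$ distinct points.*

*Proof.* Let $a=(a_0,\dots,a_q)\in(\mathbb R^n)^{q+1}$. For each $j$, any smooth function $h(z,a)$ can be written as
$$h(z,a)=h(a_j,a)+\sum_{i=1}^n(z-a_j)_i\,h_i(z,a),\qquad h_i(z,a)=\int_0^1\frac{\partial h}{\partial z_i}\big(a_j+t(z-a_j),a\big)\,dt .$$
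Apply this to $g$ with $j=0$, then to the resulting functions $h_i$ with $j=1$, and so on up to $j=q$. We get
$$g(z)=P_a(z)+\sum_{i_0,\dots,i_q}(z-a_0)_{i_0}\cdots(z-a_q)_{i_q}\,h_{i_0\dots i_q}(z,a),$$
where $P_a$ is a polynomial of degree at most $q$ that depends continuously on $a$. If a point occurs at least $k+1$ times in $a$, the sum has zero $k$-jet at that point. In particular, $P_{(b,\dots,b)}=T_b^qg$.

For (a), let $a$ list each $b^\nu_j$ with multiplicity $m+1$, and fill the remaining places with $b$. For (b), use cutoff functions to construct a smooth $g$ with the prescribed jets, and interpolate it in the same way. ∎

A *slot* in $N$ variables is a tuple $s=(i;j_1,\dots,j_{n_i})$ with $1\le i\le\ell$ and $1\le j_1,\dots,j_{n_i}\le N$. It records a way of substituting variables into one of our functions. We put
$$f_s=f_i,\qquad x[s]=(x_{j_1},\dots,x_{j_{n_i}})\quad(x\in\mathbb R^N).$$
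Let $S_N$ be the finite set of slots. Let $V_N^m$ be the vector space of families $(P_s)_{s\in S_N}$, where $P_s$ is a polynomial of degree at most $m$ on the domain of $f_s$. We use the coefficients as coordinates on $V^m_N$. Define
$$J=J_N^m:\mathbb R^N\to\mathbb R^N\times V_N^m,\qquad J(x)=\big(x,(T^m_{x[s]}f_s)_{s\in S_N}\big).$$

Let $\Omega_N\subset\mathbb R^N$ be the open set of points with pairwise distinct coordinates. For $x\in\Omega_N$, different slots with the same $i$ give different points $x[s]$.

Call $f$ *generic* if, for all $N$ and $m$, the map $J_N^m$ is transverse to every semialgebraic manifold $A\subset\Omega_N\times V_N^m$.

**Lemma 2.** *The generic tuples form a residual set.*

*Proof.* There are countably many such $A$, and each is a countable union of compact sets $L$. Fix $A$ and $L$. It suffices to show that the condition "$J$ is transverse to $A$ at every point of $J^{-1}(L)$" is open in the compact-open topology and dense in the finer Whitney topology.

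Suppose $f^\nu\to f$ and the condition fails for $f^\nu$ at $x^\nu$. The points $x^\nu$ lie in the compact set $\pi_N(L)$, and the condition fails for $f$ at any of their limit points. This proves openness.

For density, take a bounded open set $O$ with $\pi_N(L)\subset O\subset\Omega_N$. Take compactly supported smooth functions $\chi_i$ on $\mathbb R^{n_i}$ that equal $1$ near all the corresponding points $x[s]$, $x\in O$. Perturb $f_i$ to $f_i+\chi_iQ_i$, where $Q_i$ is a polynomial of degree at most $(m+1)|S_N|$. By Lemma 1(b), the perturbed $J(x)$ is a submersion as a function of $(x,Q)$, for $x\in O$. So the condition holds for almost every $Q$. Finally, $\chi_iQ_i\to0$ in the Whitney topology as $Q\to0$. ∎

**From now on $f$ is generic.** If $A\subset\Omega_N\times V^m_N$ is a semialgebraic manifold, then $J^{-1}(A)$ is empty or a manifold of dimension $\dim A-\dim V_N^m$. Hence, by (S2),
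$$\dim J^{-1}(A)\le\dim A-\dim V_N^m\qquad\text{for every semialgebraic }A\subset\Omega_N\times V_N^m.\tag{1}$$

## 3. Basic sets and their frontiers

A subset of $\mathbb R^N$ is *basic* if it equals $(J_N^m)^{-1}(A)$ for some $m$ and some semialgebraic $A\subset\mathbb R^N\times V^m_N$. Equivalently, it is defined by a semialgebraic condition on $x$ and finitely many values $(D^\alpha f_s)(x[s])$. Basic sets are closed under Boolean operations.

For a surjection $\sigma:\{1,\dots,N\}\to\{1,\dots,K\}$, define the linear embedding
$$\iota_\sigma:\mathbb R^K\to\mathbb R^N,\qquad \iota_\sigma(y)=(y_{\sigma(1)},\dots,y_{\sigma(N)}).$$
The finitely many sets $\iota_\sigma(\Omega_K)$ cover $\mathbb R^N$. Images and preimages of basic sets under $\iota_\sigma$ are basic, since they are obtained by renaming and equating variables. Applying $\sigma$ to the variable indices of $s\in S_N$ gives a slot $\sigma s\in S_K$, with $f_{\sigma s}=f_s$ and $y[\sigma s]=\iota_\sigma(y)[s]$.

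A *leaf* is a nonempty set of the form $\iota_\sigma\big((J^m_K)^{-1}(A)\big)$, where $A\subset\Omega_K\times V_K^m$ is a semialgebraic manifold. A leaf is both a basic set and a manifold. Every basic set $B$ is a finite union of leaves: apply (S2) to the semialgebraic sets defining the sets $\Omega_K\cap\iota_\sigma^{-1}(B)$.

The next lemma is the heart of the proof. To see the idea, take one function of one variable and the curve $M=\{x_1\ne x_2,\ f(x_1)=f(x_2)\}$. Replace $f$ by an unknown affine function $P$. The set $\{(x_1,x_2,P):x_1\neq x_2,\ P(x_1)=P(x_2)\}$ is semialgebraic, and its frontier is $\{x_1=x_2,\ P\text{ constant}\}$. Since secants tend to tangents, $\operatorname{fr}M$ lies in $\{(y,y):f'(y)=0\}$, which is discrete.

**Lemma 3.** *For every leaf $M$ there is a basic set $M^*\supset\operatorname{fr}M$ with $\dim M^*<\dim M$.*

*Proof.* Linear embeddings preserve frontiers and dimensions. So we may assume that $M=(J_N^m)^{-1}(A)$ for a semialgebraic manifold $A\subset\Omega_N\times V_N^m$. Put $d=\dim M=\dim A-\dim V_N^m$.

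Fix a surjection $\sigma:\{1,\dots,N\}\to\{1,\dots,K\}$. It suffices to find a basic set of dimension less than $d$ that contains every $y\in\Omega_K$ with $\iota_\sigma(y)\in\operatorname{fr}M$.

Put $q=(m+1)|S_N|$ and consider the polynomial map
$$\Psi:\Omega_N\times V_K^q\to\Omega_N\times V_N^m,\qquad\Psi(x,P)=\big(x,(T^m_{x[s]}P_{\sigma s})_{s\in S_N}\big).$$
For each $e\in S_K$, the points $x[s]$ with $\sigma s=e$ are distinct. So by Lemma 1(b), for fixed $x$ the second component of $\Psi$ is a surjective linear function of $P$. Hence $\Psi$ is a surjective submersion, and $\widetilde A=\Psi^{-1}(A)$ is a semialgebraic manifold of dimension $d+\dim V_K^q$.

Taking the frontier of $\widetilde A$ in $\mathbb R^N\times V^q_K$, put
$$A^*=\{(y,P)\in\Omega_K\times V_K^q:(\iota_\sigma(y),P)\in\operatorname{fr}\widetilde A\}.$$
By (S3), $\dim A^*<d+\dim V_K^q$. By (1), the basic set $(J_K^q)^{-1}(A^*)$ has dimension less than $d$. We show that it is the set we want.

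Let $y\in\Omega_K$ with $x=\iota_\sigma(y)\in\operatorname{fr}M$, and write $J_K^q(y)=(y,P)$. Choose $x^\nu\in M$ tending to $x$. For each $e\in S_K$, the points $x^\nu[s]$ with $\sigma s=e$ all tend to $y[e]$. Lemma 1(a), applied to each $f_e$, gives $P^\nu\to P$ in $V_K^q$ with
$$\Psi(x^\nu,P^\nu)=J_N^m(x^\nu)\in A.$$
So $(x,P)$ lies in the closure of $\widetilde A$. It does not lie in $\widetilde A$, since otherwise $J_N^m(x)=\Psi(x,P)\in A$ and $x\in M$. Therefore $(y,P)\in A^*$. ∎

**Lemma 4.** *Every basic set is a finite union of leaves on each of which all the projections $\pi_j$ have constant rank.*

*Proof.* It suffices to treat a leaf $M=\iota_\sigma(J^{-1}(A))$, and we use induction on $\dim M$. By transversality, the tangent space of $M$ at $\iota_\sigma(y)$ is
$$\iota_\sigma\big(dJ(y)^{-1}(T_{J(y)}A)\big).$$
The tangent bundle of $A$ has a first-order definition, so it is semialgebraic. The entries of $dJ(y)$ are polynomials over $\mathbb Q$ in $y$ and finitely many values $(D^\alpha f_s)(y[s])$. So the ranks of the maps $\pi_j|_M$ partition $M$ into finitely many basic sets.

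Write each of these as a finite union of leaves. Leaves of dimension $\dim M$ are open in $M$, so the ranks are constant on them. The induction hypothesis applies to the other leaves. ∎

## 4. Existential sets

A set is *existential* if it is defined in $\mathbb R_f$ by an existential formula without parameters. Existential sets are closed under finite unions, finite intersections and products, and under images and preimages by semialgebraic maps.

Put $I=[-1,1]$ and $U=(-1,1)$. By (S1), a basic set contained in a cube $I^N$ is existential. For a leaf $M\subset I^N$, we intersect $M^*$ with $I^N$, so that $M^*$ is existential too.

**Lemma 5.** *Every existential set $X\subset I^k$, $k\geq 1$, is a finite union of sets $\pi_k(M)$, where $M$ is a leaf in some cube $I^N$ with $N\ge k$, and $\pi_k|_M$ is an immersion.*

*Proof.* **Step 1: $X$ is a finite union of projections of basic subsets of cubes.** Take an existential formula defining $X$. Introduce new existentially quantified variables for the arguments and the value of each occurrence of a symbol $\widehat{D^\alpha f_i}$. The quantifier-free part becomes the conjunction of a semialgebraic condition and equations $z=\widehat{D^\alpha f_i}(w)$, whose variables $z,w$ are all distinct.

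Split into cases according to which tuples $w$ lie in the unit cube. For a tuple outside the cube, the equation is $z=0$, which is semialgebraic. Absorb into the semialgebraic condition the quantifiers on all variables that do not occur in the remaining equations. Then substitute $D^\alpha f_i(w)$ for each remaining $z$. The only quantified variables left are the tuples $w$ in the cube.

So we may assume that $X=\pi_k(B)$ with $B=J^{-1}(A)\subset I^N$. By (S2), we may also assume that $A$ is a manifold, so that $\operatorname{fr}A$ is closed.

**Step 2: each fibre can be given a largest point.** Put
$$\delta(x)=\min\{1,\operatorname{dist}(J(x),\operatorname{fr}A)\},$$
with $\delta=1$ if $\operatorname{fr}A$ is empty. This function is continuous, positive on $B$ and zero on $\operatorname{fr}B$. The set
$$B^+=\{(u,t,w)\in I^k\times I\times I^{N-k}:(u,w)\in B,\ t=\delta(u,w)\}$$
is basic, and $\pi_k(B^+)=X$. We have $t>0$ on $B^+$, and $B^+\cap\{t\ge\varepsilon\}$ is compact for every $\varepsilon>0$. Hence the fibre of $B^+$ over any $u\in X$ has a lexicographically largest point $a$.

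**Step 3: that point lies on an immersed leaf.** Decompose $B^+$ by Lemma 4, and let $M$ be one of the leaves containing $a$. Suppose $\pi_k|_M$ is not an immersion. Since its rank is constant, there is a nonzero $v\in T_aM$ with $\pi_k(v)=0$. Let $v_{j+1}$ be the first nonzero coordinate of $v$. Then $j\ge k$, and we may assume $v_{j+1}>0$.

Since $\pi_j|_M$ has constant rank and $\pi_j(v)=0$, there is a curve in $M$ through $a$, with velocity $v$, along which $\pi_j$ is constant. This curve stays in the fibre over $u$ and contains points lexicographically larger than $a$, a contradiction. So the leaves on which $\pi_k$ is an immersion already project onto $X$. ∎

**Corollary 6.** *If $X\subset I^k$ is existential and $k\ge1$, then $\partial X$ is covered by finitely many sets $\pi_k(B)$, where $B$ is a basic subset of a cube and $\dim B<k$.*

*Proof.* The boundary of a finite union lies in the union of the boundaries. So we may assume $X=\pi_k(M)$, as in Lemma 5. By compactness, $\overline X=\pi_k(\overline M)\subset\pi_k(M\cup M^*)$. If $\dim M<k$, take $B=M\cup M^*$. If $\dim M=k$, then $X$ is open, and we take $B=M^*$. ∎

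## 5. Decomposition

Call $C\subset U^k$ *thin, of index $j$* (where $1\le j\le k$), if any two points of $C$ with the same first $j-1$ coordinates have the same $j$th coordinate. Deleting the $j$th coordinate is then injective on $C$.

**Proposition 7.** *Let $X_1,\dots,X_r\subset U^k$ be existential. Then $U^k$ is a finite union of existential sets, called pieces, each of which is either*

- *thin, or*
- *open, connected, and contained in or disjoint from each $X_i$.*

*Proof.* For $k=0$ there is nothing to prove. Assume the statement for $k$, and let $X_1,\dots,X_r\subset U^{k+1}$.

By Corollary 6 and Lemma 4, there are finitely many leaves $M$ in cubes, each of dimension at most $k$ and with $\pi_k|_M$ of constant rank, such that
$$\partial X_1\cup\dots\cup\partial X_r\subset Z:=\bigcup_M\pi_{k+1}(M).$$
For $x\in U^k$, put
$$F(x)=\{-1,1\}\cup\{t:(x,t)\in Z\}\subset I.$$
The relation $t\in F(x)$ is existential.

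**Bounding $|F(x)|$.** Let $W$ be the union of all the sets $\pi_k(M^*)$ and of those sets $\pi_k(M)$ for which $\pi_k|_M$ has rank less than $k$. Then $W$ is existential. By Lemma 3 and the constant rank theorem, $\dim W<k$.

Apply the induction hypothesis to $W\cap U^k$, and let $G$ be the union of the open pieces. Then $G$ is open and existential, and has finitely many components. It is disjoint from $W$, because $W$ contains no nonempty open set.

For each $M$, the set $M\cap\pi_k^{-1}(G)$ equals $\overline M\cap\pi_k^{-1}(G)$, so its projection to $G$ is proper. If this set is nonempty, then $\pi_k|_M$ has rank $k=\dim M$, so the projection is also a local diffeomorphism. It is therefore a finite covering, possibly empty, over each component of $G$. It follows that:

- $|F(x)|$ is bounded on $G$, say by $c$;
- near each point of $G$, we have $F(x)=\{h_1(x),\dots,h_b(x)\}$ for some continuous functions $h_1,\dots,h_b$.

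**Making $|F(x)|$ constant.** Apply the induction hypothesis again, now to the existential sets
$$Y_j=\{x\in G:|F(x)|\ge j\},\qquad 1\le j\le c.$$
Note that $Y_1=G$. So $U^k$ is covered by the thin pieces from both applications, together with the open pieces $C\subset G$ from the second. It remains to cover $C\times U$ for each of these pieces $C$.

If $C$ is thin, then so is $C\times U$.

If $C\subset G$ is an open piece, then $|F(x)|$ has a constant value $d$ on $C$. List the elements of $F(x)$ as
$$-1=z_1(x)<\dots<z_d(x)=1.$$
The functions $z_j$ are continuous. Indeed, functions $h_i$ that differ at $x_0\in C$ also differ nearby. Since the number of distinct values is constant, those that agree at $x_0$ must agree nearby. So each $z_j$ is locally one of the $h_i$.

The tuple $(z_1(x),\dots,z_d(x))$ is defined by an existential formula, since it is the only strictly increasing $d$-tuple of elements of $F(x)$. Thus $C\times U$ is the union of the following existential sets:

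- the graphs of $z_j$ for $1<j<d$, which are thin;
- the bands $\{(x,t):x\in C,\ z_j(x)<t<z_{j+1}(x)\}$ for $1\le j<d$, which are open and connected.

A band misses $Z$, and hence every $\partial X_i$. So it is contained in or disjoint from each $X_i$. ∎

## 6. Proof of Theorem 1

The map $t\mapsto t/(1+|t|)$ is an increasing semialgebraic bijection $\mathbb R\to U$. Applied coordinatewise, it matches existential subsets of $\mathbb R^k$ with existential subsets of $U^k$. So we may work in $U^k$.

**Model completeness.** We show by induction on $k$ that $U^k\setminus X$ is existential whenever $X\subset U^k$ is. The case $k=0$ is trivial.

Apply Proposition 7 to $X$. It suffices to show that $C\setminus X$ is existential for each piece $C$. For an open piece, this set is $C$ or $\emptyset$. For a thin piece of index $j$, let $p$ delete the $j$th coordinate. Since $p$ is injective on $C$,
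$$C\setminus X=C\cap p^{-1}\big(U^{k-1}\setminus p(C\cap X)\big),$$
which is existential by induction.

So existential sets are closed under complements. Hence every formula is equivalent in $\mathbb R_f$ to an existential one, and the theory is model complete.

**O-minimality.** Let $X\subset U^{k+1}$ be existential, and put $X_a=\{t:(a,t)\in X\}$. We show by induction on $k\geq0$ that the number of boundary points of $X_a$ in $U$ is bounded independently of $a\in U^k$. Apply Proposition 7 to $X$.

Suppose $C$ is a thin piece of index $j\le k$; this cannot happen when $k=0$. Deleting the $j$th coordinate is an injective map $p$ on $\pi_k(C)$. So for $a\in\pi_k(C)$, the set $X_a$ is the fibre over $p(a)$ of the existential set
$$\{(p(x),t):x\in\pi_k(C),\ (x,t)\in X\}\subset U^k.$$
The induction hypothesis gives a bound for these $a$.

If $a$ lies in no such $\pi_k(C)$, then $\{a\}\times U$ meets only open pieces and thin pieces of index $k+1$. An open piece contributes no boundary point of $X_a$, and a thin piece of index $k+1$ contributes at most one. This completes the induction.

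Every formula is equivalent to an existential one. So for each formula $\varphi(a,t)$ there is a number $c$ such that, for all $a$, the set $\{t:\varphi(a,t)\}$ is a union of at most $c$ points and intervals. This is a first-order statement, so it holds in every model of the theory. Together with Lemma 2, this proves Theorem 1. ∎

## 7. Other base structures

**Theorem 2.** *Let $\mathcal R$ be an o-minimal expansion of the real ordered field in a countable language. For all $f$ in a residual subset of $\prod_iC^\infty(\mathbb R^{n_i})$, the structure $(\mathcal R,(\widehat{D^\alpha f_i})_{i,\alpha})$ is o-minimal. If the theory of $\mathcal R$ is model complete, so is the theory of this expansion.*

*Proof.* Add a predicate for each of the countably many sets definable in $\mathcal R$ without parameters, and read "semialgebraic" as referring to these sets. Then (S1) is trivial, and (S3) holds in every o-minimal structure [vdD, Ch. 4]. Fact (S2) holds with $C^r$ manifolds for each finite $r$ [vdD, Ch. 7]. Again no parameters are needed, because the definable elements form an elementary substructure.

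Whenever the proof takes a semialgebraic manifold in $\mathbb R^N\times V_N^m$, take one of class $C^{N+1}$. In Lemma 2, Sard's theorem is applied to a map whose source dimension exceeds its target dimension by at most $N$, so $C^{N+1}$ suffices. All later steps use only that the manifolds are $C^1$.

The proof therefore gives o-minimality and model completeness in the enlarged language. If the theory of $\mathcal R$ is model complete, each added predicate and its negation are existentially definable in the original language, so the predicates can be removed. ∎
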